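\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Haus}{\mathcal H^{n-1}}
\newcommand{\Rad}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{\bf A Level-Set Proof of the Classification of Extremals for Trace Gagliardo--Nirenberg--Sobolev Inequalities on Convex Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou, Zhang and Zou~\cite{ZZZ} recently determined all extremals of Zugmeyer's sharp trace inequalities on convex cones, using optimal transport and elliptic regularity. We give a simpler proof of their theorem in its full generality. We apply the Wulff inequality to each superlevel set, with a convex body that depends on the level, and integrate. Both the sharp inequality and its equality cases follow from this computation. The proof needs no elliptic regularity, no Brenier map and no Monge--Amp\`ere equation. The equality case of the Wulff inequality is proved along the way.

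\medskip
\noindent{\bf Key words:} Trace inequalities, extremal functions, convex cones, Wulff inequality, coarea formula.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} Primary 46E35; Secondary 26D10, 49Q20.
\end{abstract}

\section{Introduction}\label{sec:intro}

For $1<p<n$, the boundary values of a function on $\R^n_+=\{x_n>0\}$ that vanishes at infinity are controlled by its gradient:
\begin{equation}\label{eq:half}
 \|\Tr u\|_{L^{p(n-1)/(n-p)}(\R^{n-1})}\leq C\|\nabla u\|_{L^p(\R^n_+)}\,.
\end{equation}
When $p=2$, the best constant and the optimal functions go back to Escobar~\cite{Escobar} and Beckner~\cite{Beckner}. Nazaret~\cite{Nazaret} found the best constant for general $p$, with the gradient measured in any norm. Maggi and Neumayer~\cite{MN} showed that, for the Euclidean norm, the only extremals are the multiples of $|x-z|^{-(n-p)/(p-1)}$ with $z_n<0$. The last two papers build on the transport method of Cordero-Erausquin, Nazaret and Villani~\cite{CNV}.

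Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin~\cite{BCFGG} placed~\eqref{eq:half} in a family of sharp trace Gagliardo--Nirenberg--Sobolev inequalities, and Zugmeyer~\cite{Zug} carried this family over to convex cones. Weighted trace inequalities on cones and their extremals are treated by do~\'O and Silva~\cite{dOS}, by means of transport and the Harnack inequality. We are concerned with Zugmeyer's family, which we recall in the notation of~\cite{ZZZ}.

Fix $a\geq n>p>1$, a norm $H$ on $\R^n$ with dual norm $H^\circ$, and a convex, positively one-homogeneous function $\varphi:\R^{n-1}\to\R$. Put
\begin{gather*}
 \Omega=\{(x',x_n):x_n\geq\varphi(x')\},\qquad U=\operatorname{int}\Omega,\qquad L=\Omega\cap(-\Omega),\qquad e=(0,\ldots,0,1),\\
 p'=\frac p{p-1},\qquad p^*=\frac{np}{n-p},\qquad q=\frac{p(a-1)}{a-p},\qquad\theta=\frac{a-p}{p(a-n-1)+n}\,.
\end{gather*}
The space $X_a$ consists of the real-valued $f\in W^{1,p}_{\mathrm{loc}}(U)$ with $\nabla f\in L^p(U)$ that belong to $L^q(U)$ if $a>n$, and to $L^{p^*}(U)$ if $a=n$. In terms of
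\begin{equation*}
 E(f)=\int_UH^\circ(\nabla f)^p\de x,\qquad I(f)=\int_U|f|^q\de x,\qquad J(f)=\int_{\R^{n-1}}|\Tr f(x',\varphi(x'))|^q\de x',
\end{equation*}
the inequality is
\begin{equation}\label{eq:sharp}
 J(f)^{1/q}\leq D\,E(f)^{\theta/p}I(f)^{(1-\theta)/q},\qquad f\in X_a,
\end{equation}
with $D$ the least possible constant. If $a=n$, then $\theta=1$ and every factor or term containing $I$ is to be dropped. An \emph{extremal} is a nonzero $f\in X_a$ for which~\eqref{eq:sharp} is an equality. Zugmeyer~\cite[Theorem 1.2]{Zug} found the extremal
\begin{equation*}
 f_0(x)=H(x+e)^{-\kappa},\qquad\kappa=\frac{a-p}{p-1}\,.
\end{equation*}
Zhou, Zhang and Zou showed that it is the only one up to symmetries. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Zhou, Zhang and Zou~\cite{ZZZ}]\label{thm:main}
The extremals of~\eqref{eq:sharp} are exactly the functions that agree almost everywhere in $U$ with
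\begin{equation}\label{eq:family}
 A\,H(x+te+\ell)^{-\frac{a-p}{p-1}}\qquad\text{for some }A\in\R\setminus\{0\},\quad t>0,\quad\ell\in L\,.
\end{equation}
\end{theorem}

\begin{remark}
The proof in~\cite{ZZZ} starts from Zugmeyer's theorem. It obtains positivity of extremals from the local boundedness, H\"older and Harnack estimates for quasiminima. It then uses McCann's transport map, the Monge--Amp\`ere equation for the Alexandrov Hessian, and a boundary integration formula that keeps the singular part of the Hessian. None of these is used below, and~\eqref{eq:sharp} itself is reproved. We rely instead on textbook properties of Sobolev functions and sets of finite perimeter, and on the Wulff inequality without its equality case. As in~\cite{ZZZ}, no smoothness or strict convexity is required of $H$ or $\Omega$.
\end{remark}

The idea is to compare each set $\{f>t\}$ with the superlevel set of $f_0$ that carries the same fraction of the total mass, where mass is measured by the power $pa/(a-p)$ of the function. The latter set is a ball centered at $-e$ and truncated by the cone, and we use it as a Wulff shape. Integrating in $t$ gives a chain of three inequalities: H\"older's, Wulff's, and the arithmetic--geometric mean inequality for three numbers. For a normalized extremal, the first makes $f^{-1/\kappa}$ Lipschitz, the second gives the shape of the level sets, and the third gives their volumes. These three facts determine $f$, and its positivity is a consequence.

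Several ingredients have precedents. The reduction of a sharp Sobolev inequality to isoperimetry and a one-dimensional problem is the method of Aubin~\cite{Aubin} and Talenti~\cite{Talenti}. Figalli and Indrei~\cite{FI} used a ball truncated by a cone, centered at the vertex, as a Wulff shape to recover the isoperimetric inequality of Lions and Pacella~\cite{LP}. In a half-space, off-center truncated balls are the Winterbottom shapes of capillarity~\cite{Kho,KS}. Lu, Xia and Zhang~\cite{LXZ} rearrange functions into such caps with a fixed contact angle, whereas here the angle varies with the level. Matching masses is the one-dimensional form of the transport argument of~\cite{CNV,Nazaret}; compare the treatment of radial functions in~\cite{CFMP}. Aligning the level sets by a Lipschitz bound is in the spirit of Brothers and Ziemer~\cite{BZ} and Ferone and Volpicelli~\cite{FV}.

Section~\ref{sec:prelim} collects what we need about level sets and the Wulff inequality. Section~\ref{sec:proof} establishes the integrated estimate and deduces Theorem~\ref{thm:main}.

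\section{Preliminary results}\label{sec:prelim}

Let $s=pa/(a-p)$. Then $p<q<s\leq p^*$, with $s=p^*$ if $a=n$, and
\begin{equation}\label{eq:exponents}
 s=(q-1)p',\qquad q=\Big(1-\frac1a\Big)s,\qquad\kappa s=ap',\qquad\kappa q=(\kappa+1)p=(a-1)p'>n\,.
\end{equation}

Consider $0\leq f\in X_a$. Since $\varphi$ is Lipschitz, $U$ is a bi-Lipschitz image of a half-space, and $\|u\|_{L^{p^*}(U)}\leq C\|\nabla u\|_{L^p(U)}$ for $u\in W^{1,p}(U)$. Taking $u=(f-\varepsilon)_+$ and letting $\varepsilon\downarrow0$, much as in~\cite[Section 2]{ZZZ}, we find that $f\in L^{p^*}(U)$, and so $f\in L^s(U)$. H\"older's inequality now gives $\nabla(f^q)=qf^{q-1}\nabla f\in L^1(U)$. Along almost every vertical half-line, $f^q$ is therefore absolutely continuous with an integrable derivative. Its initial value is $(\Tr f)^q$, and its limit at infinity is zero because $f\in L^s(U)$. Hence
\begin{equation}\label{eq:trace}
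 J(f)=-q\int_Uf^{q-1}\,e\cdot\nabla f\de x<\infty\,.
\end{equation}
In particular, the extension of $f^q$ by zero has finite total variation in $\R^n$.

For a set $G$ of finite volume and finite perimeter in $\R^n$, we write $\partial^*G$ for its reduced boundary and $\nu_G$ for its outer unit normal. We use four standard facts.

\medskip
\noindent\emph{Coarea formula}~\cite[Theorem 3.40]{AFP}. For $f$ as above and almost every $t>0$, the set $G_t=\{x\in U:f(x)>t\}$ has finite perimeter in $\R^n$. If $b\geq0$ is Borel and $N\geq0$ is continuous and positively one-homogeneous, then
\begin{equation}\label{eq:coarea}
 \int_Ub(f)N(-\nabla f)\de x=\int_0^\infty b(t)\int_{U\cap\partial^*G_t}N(\nu_{G_t})\de\Haus\de t\,.
\end{equation}
(The cited theorem gives $Df=\int D\mathbf1_{G_t}\de t$ and $|Df|=\int|D\mathbf1_{G_t}|\de t$ in $U$. Together these force $\nu_{G_t}=-\nabla f/|\nabla f|$ almost everywhere on $U\cap\partial^*G_t$ for almost every $t$, which gives the case $b=1$. Truncating $f$ gives indicators of intervals, and hence all $b$.)

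\medskip
\noindent\emph{Blow-up}~\cite[Theorem 15.5]{Maggi}. If $x\in\partial^*G$, then $(G-x)/\varepsilon$ converges locally in measure to $\{y:y\cdot\nu_G(x)\leq0\}$ as $\varepsilon\downarrow0$.

\medskip
\noindent\emph{Cutting}~\cite[Theorem 16.3]{Maggi}. Fix a unit vector $\omega$. For almost every $\xi\in\R$, the hyperplane $\Pi=\{x\cdot\omega=\xi\}$ satisfies $\Haus(\Pi\cap\partial^*G)=0$, and the sets $G_\pm=G\cap\{\pm(x\cdot\omega-\xi)>0\}$ have finite perimeter. Up to $\Haus$-null sets, $\partial^*G_\pm$ consists of the part of $\partial^*G$ on the same side of $\Pi$, with normal $\nu_G$, and of $G\cap\Pi$, with normal $\mp\omega$.

\medskip
\noindent\emph{Wulff inequality}~\cite[Chapter 20]{Maggi}. Let $K$ be a convex body, that is, a compact convex set with nonempty interior, and let $h_K(\nu)=\max_{y\in K}y\cdot\nu$. Then
\begin{equation}\label{eq:wulff}
 n|G|^{1-1/n}|K|^{1/n}\leq P_K(G):=\int_{\partial^*G}h_K(\nu_G)\de\Haus\,.
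\end{equation}
This is the infinitesimal form of the Brunn--Minkowski inequality. The origin need not lie in $K$: since $\int_{\partial^*G}\nu_G\de\Haus=0$, translating $K$ does not change $P_K(G)$.

\medskip
The equality case of~\eqref{eq:wulff} is due to Taylor~\cite{Taylor}. We include a short derivation from the inequality itself. It cuts both sets by parallel hyperplanes, as Hadwiger and Ohmann~\cite{HO} do for the Brunn--Minkowski inequality, and it identifies $G$ from the areas of its slices, as in Fonseca and M\"uller~\cite{FM}.

\begin{lemma}\label{lem:wulff}
If $|G|=|K|$ and equality holds in~\eqref{eq:wulff}, then $G$ is a translate of $K$ up to a null set.
\end{lemma}

\begin{proof}
Fix a unit vector $\omega$ and put
\begin{equation*}
 \alpha(\xi)=|G\cap\{x\cdot\omega<\xi\}|,\qquad\beta(\eta)=|K\cap\{y\cdot\omega<\eta\}|\,.
\end{equation*}
Both functions are absolutely continuous, and their derivatives are the areas of the slices. By convexity, $\beta'$ is continuous and positive on the open interval $\Lambda=\{0<\beta<|K|\}$.

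Choose $\xi$ with $0<\alpha(\xi)<|K|$ at which the cutting property holds and $\alpha'(\xi)=\Haus(G\cap\Pi)$. Let $P_\pm$ be the contributions to $P_K(G)$ from the two sides of $\Pi$, so that $P_-+P_+=n|K|$. For any $\eta\in\Lambda$, the convex bodies $K_\pm=K\cap\{\pm(y\cdot\omega-\eta)\geq0\}$ satisfy $h_{K_\pm}\leq h_K$ and $h_{K_\pm}(\mp\omega)=\mp\eta$. Thus~\eqref{eq:wulff}, applied to $G_\pm$ and $K_\pm$, gives
\begin{align*}
 n\,\alpha(\xi)^{1-1/n}\beta(\eta)^{1/n}-\eta\,\alpha'(\xi)&\leq P_-\,,\\
 n\big(|K|-\alpha(\xi)\big)^{1-1/n}\big(|K|-\beta(\eta)\big)^{1/n}+\eta\,\alpha'(\xi)&\leq P_+\,.
\end{align*}
At $\eta=\eta(\xi):=\beta^{-1}(\alpha(\xi))$ the left sides add up to $n|K|$, so both inequalities are equalities. The first left side is therefore maximal over $\eta\in\Lambda$ at this point. Its $\eta$-derivative vanishes there, which means that $\beta'(\eta(\xi))=\alpha'(\xi)$.

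The function $\eta(\xi)$ is locally absolutely continuous on the interval $\{0<\alpha<|K|\}$, and we have shown that $\eta'=1$ almost everywhere. Hence $\alpha(\xi)=\beta(\xi-c_\omega)$ for a constant $c_\omega$, first on this interval and then, by monotonicity, on $\R$. As $\omega$ is arbitrary, $G$ is bounded up to a null set, and $c_\omega=z\cdot\omega$, where $z$ is the barycenter of $G$ minus that of $K$. So $\mathbf1_G$ and $\mathbf1_{K+z}$ have the same marginal in every direction. Their Fourier transforms agree on every line through the origin, and the lemma follows.
\end{proof}

The convex bodies that we shall use are the superlevel sets of $f_0$. Write
\begin{equation*}
 \rho(x)=H(x+e),\qquad\rho_0=\min_\Omega\rho,\qquad K_R=\{x\in\Omega:\rho(x)\leq R\}\,.
\end{equation*}
We have $\rho_0>0$ because $-e\notin\Omega$, and $K_R$ is a convex body for $R>\rho_0$. The next lemma is the observation of~\cite{FI}, with the center of the ball moved to $-e$.

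\begin{lemma}\label{lem:cone}
If $R>\rho_0$ and $G\subset U$ has finite volume and finite perimeter in $\R^n$, then
\begin{equation*}
 P_{K_R}(G)\leq\int_{U\cap\partial^*G}\big(R\,H^\circ(\nu_G)-e\cdot\nu_G\big)\de\Haus\,.
\end{equation*}
\end{lemma}

\begin{proof}
Since $K_R+e\subset\{H\leq R\}$, we have $h_{K_R}(\nu)\leq R\,H^\circ(\nu)-e\cdot\nu$ for every $\nu$. It remains to check that $h_{K_R}(\nu_G(x))\leq0$ for $x\in\partial^*G\cap\partial\Omega$. Choose a unit vector $\omega$ with $\Omega-x\subset\{y\cdot\omega\leq0\}$. The sets $(G-x)/\varepsilon$ lie in this half-space, so $\nu_G(x)=\omega$ by blow-up. A convex cone is closed under addition, so $K_R\subset\Omega\subset\Omega-x$, and therefore $h_{K_R}(\omega)\leq0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with $f_0=\rho^{-\kappa}$. By~\eqref{eq:exponents}, the number $B=\int_U\rho^{-(a-1)p'}\de x$ is finite, and
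\begin{equation}\label{eq:model}
 \int_Uf_0^q\de x=B,\qquad E(f_0)=\kappa^pB,\qquad J(f_0)=\big((a-1)p'-n\big)B\,.
\end{equation}
The second identity holds because $H^\circ(\nabla\rho)=1$ almost everywhere. For the third, substitute $x+e=t\,(y',\varphi(y')+1)$ with $t>1$ and $y'\in\R^{n-1}$. The Jacobian is $t^{n-1}$, so $B=J(f_0)\int_1^\infty t^{n-1-(a-1)p'}\de t$. Since $f_0$ is bounded,~\eqref{eq:model} also shows that $f_0\in X_a$.

The map $R\mapsto|K_R|$ is an increasing homeomorphism from $[\rho_0,\infty)$ onto $[0,\infty)$. Its inverse $r$ has the same distribution on $(0,\infty)$ as $\rho$ has on $U$. In particular,
\begin{equation}\label{eq:r}
 \int_0^\infty r(\eta)^{-ap'}\de\eta=\int_Uf_0^s\de x,\qquad\int_0^\infty r(\eta)^{-(a-1)p'}\de\eta=B\,.
\end{equation}

Now let $f\in X_a$ be nonnegative and nonzero, and set
\begin{equation*}
 G_t=\{f>t\},\qquad v(t)=|G_t|,\qquad V=v(0)\in(0,\infty],\qquad\mu=\int_Uf^s\de x\Big/\int_Uf_0^s\de x\,.
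\end{equation*}
We have $v(t)<V$ for all $t>0$. Otherwise $V<\infty$ and the Sobolev function $\min\{f,t\}$ would take exactly two values on the connected set $U$, which is impossible. Let $f^*:(0,V)\to(0,\infty)$ be the decreasing rearrangement of $f$, so that $f^*(\xi)>t$ if and only if $\xi<v(t)$. Define $\tau$ by
\begin{equation*}
 \int_0^\xi f^*(\zeta)^s\de\zeta=\mu\int_0^{\tau(\xi)}r(\eta)^{-ap'}\de\eta\,.
\end{equation*}
The total masses agree by~\eqref{eq:r}, and $r$ is continuous and positive. Hence $\tau$ is an increasing, locally absolutely continuous bijection from $[0,V)$ onto $[0,\infty)$, and
\begin{equation}\label{eq:tau}
 (f^*)^s=\mu\,r(\tau)^{-ap'}\tau'\quad\text{a.e. in }(0,V)\,.
\end{equation}
To the level $t>0$ we assign the radius $\Rad(t)=r(\tau(v(t)))$, so that $|K_{\Rad(t)}|=\tau(v(t))$. We also put $\Rad(0)=0$.

Estimates of the following type underlie~\cite{Nazaret}, \cite[Section 3.2]{Zug} and~\cite[Section 3]{ZZZ}. The advantage of deriving it level by level is that the equality conditions can be read off with no regularity of $f$.

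\begin{proposition}\label{prop:main}
Every nonnegative, nonzero $f\in X_a$ satisfies
\begin{equation}\label{eq:main}
 J(f)+a\mu^{1-1/a}B\leq(a-n)I(f)+q(\mu B)^{1/p'}E(f)^{1/p}\,.
\end{equation}
If equality holds, then:
\begin{enumerate}
\item[\rm(i)] $H^\circ(\nabla f)^p=Cf^s\Rad(f)^{p'}$ almost everywhere in $U$, for some constant $C$;
\item[\rm(ii)] $G_t$ and $K_{\Rad(t)}$ give equality in~\eqref{eq:wulff} for almost every $t>0$ with $v(t)>0$;
\item[\rm(iii)] $V=\infty$ and $\tau(\xi)=\gamma\xi$ for some constant $\gamma>0$, with $\gamma=1$ if $a>n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $v(f^*(\xi))\leq\xi$, we have $\Rad(f^*)\leq r(\tau)$. Thus~\eqref{eq:tau} and~\eqref{eq:r} give
\begin{equation*}
 \int_Uf^s\Rad(f)^{p'}\de x\leq\int_0^V(f^*)^sr(\tau)^{p'}\de\xi=\mu B\,.
\end{equation*}
As $s=(q-1)p'$, H\"older's inequality yields
\begin{equation}\label{eq:one}
 \int_Uf^{q-1}\Rad(f)H^\circ(\nabla f)\de x\leq(\mu B)^{1/p'}E(f)^{1/p}\,.
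\end{equation}

Next let $\Psi(\xi)=n\xi^{1-1/n}\tau(\xi)^{1/n}$. For almost every $t>0$ with $v(t)>0$, the Wulff inequality and Lemma~\ref{lem:cone} give
\begin{equation*}
 \Psi(v(t))\leq P_{K_{\Rad(t)}}(G_t)\leq\int_{U\cap\partial^*G_t}\big(\Rad(t)H^\circ(\nu_{G_t})-e\cdot\nu_{G_t}\big)\de\Haus\,.
\end{equation*}
The two outer terms vanish if $v(t)=0$. Multiply by $qt^{q-1}$ and integrate in $t$. On the left, write $\Psi(v(t))=\int_0^{v(t)}\Psi'\de\xi$ and use Tonelli's theorem. On the right, use~\eqref{eq:coarea} with $N=H^\circ$ and with $N(\nu)=(e\cdot\nu)_\pm$, and then~\eqref{eq:trace}. The integrals on the right are finite by~\eqref{eq:one} and $\nabla(f^q)\in L^1(U)$. The result is
\begin{equation}\label{eq:two}
 \int_0^V(f^*)^q\Psi'\de\xi\leq q\int_Uf^{q-1}\Rad(f)H^\circ(\nabla f)\de x-J(f)\,.
\end{equation}

Finally, put $\sigma=(\tau/\xi)^{1/n}$. By the weighted arithmetic--geometric mean inequality,
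\begin{equation}\label{eq:amgm}
 (a-n)+\Psi'=(a-n)\cdot1+(n-1)\sigma+\sigma^{1-n}\tau'\geq a(\tau')^{1/a}\,.
\end{equation}
Since $q=(1-1/a)s$, equation~\eqref{eq:tau} gives $(f^*)^q(\tau')^{1/a}=\mu^{1-1/a}r(\tau)^{-(a-1)p'}\tau'$. Multiplying~\eqref{eq:amgm} by $(f^*)^q$ and integrating, we obtain
\begin{equation}\label{eq:three}
 a\mu^{1-1/a}B\leq(a-n)I(f)+\int_0^V(f^*)^q\Psi'\de\xi\,.
\end{equation}

Together,~\eqref{eq:one},~\eqref{eq:two} and~\eqref{eq:three} prove~\eqref{eq:main}. If~\eqref{eq:main} is an equality, so are all three. The first then gives~(i) and the second gives~(ii). The third gives equality in~\eqref{eq:amgm} almost everywhere, so $\sigma^{1-n}\tau'=\sigma$, and also $\sigma=1$ if $a>n$. Thus $\tau'=\tau/\xi$, and $\tau/\xi$ is constant. Since $\tau$ is onto $[0,\infty)$, we get~(iii).
\end{proof}

We now use the symmetries of the problem. For $c,\lambda>0$, replacing $f$ by $cf(\lambda\,\cdot)$ multiplies $E$, $I$ and $J$ by $c^p\lambda^{p-n}$, $c^q\lambda^{-n}$ and $c^q\lambda^{1-n}$ respectively. Since $n/q-(n-p)/p=1/(q\theta)$, the ratio of the two sides of~\eqref{eq:sharp} is unchanged, while $E^{1/p}/I^{1/q}$ is multiplied by $\lambda^{1/(q\theta)}$. Moreover, $E(f)>0$ for nonzero $f\in X_a$. We can therefore always rescale $f$ so that
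\begin{equation}\label{eq:normal}
 E(f)=E(f_0)\qquad\text{and, if }a>n,\qquad I(f)=I(f_0)\,.
\end{equation}

\begin{lemma}\label{lem:normal}
Inequality~\eqref{eq:sharp} holds with a finite constant, and $f_0$ is an extremal. If $F$ is any extremal, then there are $c,\lambda>0$ such that $f=c|F(\lambda\,\cdot)|$ has the following properties:
\begin{enumerate}
\item[\rm(a)] $|\{f>t\}|=|\{f_0>t\}|$ for every $t>0$;
\item[\rm(b)] for almost every $R>\rho_0$, the set $\{f>R^{-\kappa}\}$ is a translate of $K_R$ up to a null set;
\item[\rm(c)] $H^\circ(\nabla f)=\kappa f^{1+1/\kappa}$ almost everywhere in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking absolute values does not change $E$, $I$ or $J$, so it suffices to consider $f\geq0$ satisfying~\eqref{eq:normal}. By~\eqref{eq:model} and $\kappa q=(a-1)p'$, inequality~\eqref{eq:main} then reads
\begin{equation*}
 J(f)\leq\big(a-n+(a-1)p'\mu^{1/p'}-a\mu^{1-1/a}\big)B\,.
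\end{equation*}
The $\mu$-derivative of the right side is $(a-1)(\mu^{-1/p}-\mu^{-1/a})B$. As $a>p$, the right side attains its maximum only at $\mu=1$, where it equals $J(f_0)$. Hence $J(f)\leq J(f_0)$, which proves the first assertion.

If $f$ is an extremal, then $J(f)=J(f_0)$, so $\mu=1$ and~\eqref{eq:main} is an equality. Thus (i)--(iii) hold. We may assume that $\gamma=1$ also when $a=n$. Indeed, in that case replacing $f$ by $\lambda^{n/s}f(\lambda\,\cdot)$ preserves $E$, $J$ and $\mu$, and turns $\tau(\xi)$ into $\tau(\lambda^n\xi)$.

Now~\eqref{eq:tau} says that $f^*=r^{-\kappa}$, which is~(a). It follows that $f\leq\rho_0^{-\kappa}$ almost everywhere and that $\Rad(t)=t^{-1/\kappa}$ for $0<t\leq\rho_0^{-\kappa}$. Property~(b) follows from~(ii) and Lemma~\ref{lem:wulff}. Condition~(i) becomes $H^\circ(\nabla f)^p=Cf^{s-p'/\kappa}=Cf^q$. Integrating, and using~(a),~\eqref{eq:model} and~\eqref{eq:normal}, we find $C=\kappa^p$. Since $q/p=1+1/\kappa$, this is~(c).
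\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be an extremal and let $f=c|F(\lambda\,\cdot)|$ be given by Lemma~\ref{lem:normal}. For $R>\rho_0$, put
\begin{equation*}
 u_R=\max\{f,R^{-\kappa}\}^{-1/\kappa}\,.
\end{equation*}
Then $\rho_0\leq u_R\leq R$ by~(a), and $H^\circ(\nabla u_R)\leq1$ by~(c) and the chain rule. As $U$ is convex, $u_R$ has a representative on $\Omega$ with
\begin{equation}\label{eq:lip}
 |u_R(x)-u_R(y)|\leq H(x-y)\,.
\end{equation}
The continuous functions $u_R^{-\kappa}$ converge uniformly to $f$ as $R\to\infty$, so we may take $f$ to be continuous on $\Omega$.

Fix $R>H(e)$ for which~(b) holds, say $\{f>R^{-\kappa}\}=K_R+z$ up to a null set. Since $K_R$ is the closure of its interior, $K_R+z\subset\Omega$. Since $0\in K_R$, it follows that $z\in\Omega$, and so $\Omega+z\subset\Omega$. By continuity, $u_R(y+z)=R$ for all $y\in\Omega\setminus K_R$.

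Given $x\in K_R$, consider the points $y=x+\delta(x+e)$ with $\delta\geq0$. They lie in $\Omega$, and they satisfy $\rho(y)=(1+\delta)\rho(x)$ and $H(y-x)=\rho(y)-\rho(x)$. When $\rho(y)>R$, inequality~\eqref{eq:lip} gives
\begin{equation*}
 u_R(x+z)\geq R-\rho(y)+\rho(x)\,.
\end{equation*}
Letting $\rho(y)\downarrow R$, we get $u_R(x+z)\geq\rho(x)$, and hence $f(x+z)\leq f_0(x)$. By~(a), the two sides of this last inequality have the same integral over $K_R$. Therefore
\begin{equation}\label{eq:identity}
 f(x+z)=f_0(x)\quad\text{for }x\in K_R,\qquad f\leq R^{-\kappa}\quad\text{on }\Omega\setminus(K_R+z)\,.
\end{equation}

The vector $z$ does not depend on $R$. Indeed, if $R'>R$ is another radius as in~(b), with vector $z'$, then~\eqref{eq:identity} for $R'$ shows that $\{f>R^{-\kappa}\}=K_R+z'$ up to a null set, whence $z'=z$. Letting $R\to\infty$ in~\eqref{eq:identity}, we see that $f=f_0(\,\cdot-z)$ on $\Omega+z$ and $f=0$ on the rest of $\Omega$. The set $\Omega+z=\{f>0\}$ is thus both closed and relatively open in the connected set $\Omega$. So $\Omega+z=\Omega$, which gives $-z\in\Omega$ and $z\in L$. Undoing the rescaling,
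\begin{equation*}
 |F(x)|=c^{-1}\lambda^\kappa H(x+\lambda e-\lambda z)^{-\kappa}\quad\text{a.e. in }U\,.
\end{equation*}
This function is positive and locally Lipschitz, so $F/|F|\in W^{1,p}_{\mathrm{loc}}(U)$. The quotient takes only the values $\pm1$ and is therefore constant. Hence $F$ has the form~\eqref{eq:family}.

For the converse, translation by $\ell\in L$ maps $U$ and $\partial\Omega$ onto themselves and acts on $x'$ by a translation, so it preserves $E$, $I$ and $J$. The function~\eqref{eq:family} equals $At^{-\kappa}f_0((x+\ell)/t)$. It is obtained from the extremal $f_0$ by a rescaling, such a translation and possibly a change of sign, and so it is an extremal.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Aubin} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, \emph{J. Differential Geom.} 11 (1976), 573--598.

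\bibitem{Beckner} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993), 213--242.

\bibitem{BCFGG} F. Bolley, D. Cordero-Erausquin, Y. Fujita, I. Gentil and A. Guillin, New sharp Gagliardo--Nirenberg--Sobolev inequalities and an improved Borell--Brascamp--Lieb inequality, \emph{Int. Math. Res. Not.} (2020), 3042--3083.

\bibitem{BZ} J. E. Brothers and W. P. Ziemer, Minimal rearrangements of Sobolev functions, \emph{J. Reine Angew. Math.} 384 (1988), 153--179.

\bibitem{CFMP} A. Cianchi, N. Fusco, F. Maggi and A. Pratelli, The sharp Sobolev inequality in quantitative form, \emph{J. Eur. Math. Soc.} 11 (2009), 1105--1139.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, \emph{Adv. Math.} 182 (2004), 307--332.

\bibitem{dOS} J. M. do \'O and L. M. P. Silva, Sharp weighted Sobolev trace inequalities on convex cones and rigidity of extremals, arXiv:2610.24931.

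\bibitem{Escobar} J. F. Escobar, Sharp constant in a Sobolev trace inequality, \emph{Indiana Univ. Math. J.} 37 (1988), 687--698.

\bibitem{FV} A. Ferone and R. Volpicelli, Minimal rearrangements of Sobolev functions: a new proof, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 333--339.

\bibitem{FI} A. Figalli and E. Indrei, A sharp stability result for the relative isoperimetric inequality inside convex cones, \emph{J. Geom. Anal.} 23 (2013), 938--969.

\bibitem{FM} I. Fonseca and S. M\"uller, A uniqueness proof for the Wulff theorem, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 119 (1991), 125--136.

\bibitem{HO} H. Hadwiger and D. Ohmann, Brunn-Minkowskischer Satz und Isoperimetrie, \emph{Math. Z.} 66 (1956), 1--8.

\bibitem{Kho} Sh. Yu. Kholmatov, On the minimality of the Winterbottom shape, arXiv:2402.02179.

\bibitem{KS} L. Kreutz and B. Schmidt, A note on the Winterbottom shape, arXiv:2402.03281.

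\bibitem{LP} P.-L. Lions and F. Pacella, Isoperimetric inequalities for convex cones, \emph{Proc. Amer. Math. Soc.} 109 (1990), 477--485.

\bibitem{LXZ} Z. Lu, C. Xia and X. Zhang, Capillary Schwarz symmetrization in the half-space, arXiv:2304.01726.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MN} F. Maggi and R. Neumayer, A bridge between Sobolev and Escobar inequalities and beyond, \emph{J. Funct. Anal.} 273 (2017), 2070--2106.

\bibitem{Nazaret} B. Nazaret, Best constant in Sobolev trace inequalities on the half-space, \emph{Nonlinear Anal.} 65 (2006), 1977--1985.

\bibitem{Talenti} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110 (1976), 353--372.

\bibitem{Taylor} J. E. Taylor, Unique structure of solutions to a class of nonelliptic variational problems, \emph{Proc. Sympos. Pure Math.} 27, Part 1 (1975), 419--427.

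\bibitem{ZZZ} Y. Zhou, Y. Zhang and W. Zou, Extremals for sharp trace Gagliardo--Nirenberg--Sobolev inequalities on convex cones, arXiv:2610.28503.

\bibitem{Zug} S. Zugmeyer, Sharp trace Gagliardo--Nirenberg--Sobolev inequalities for convex cones, and convex domains, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 861--885.

\end{thebibliography}

\end{document}
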